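\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\upd}[3]{#1[#2\mapsto #3]}
\setlist{nosep,leftmargin=2em}

\title{Why Do Law Checks Certify?\\ Short Proofs for Composable Read--Write Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random test of a store with $m$ binary variables makes a run of random writes and checks the read--write laws where the run ends. Guo, Ren, Yang, Sun and Yang determined when a pass shows that the store is close to a record with hidden data. From one start state, geometric runs of any mean $\ell>0$ suffice, and the distance is at most $O(m^2\log m)$ times the rate of violations. For the worst start distribution, at thresholds $m^{-\beta}$ and depth $cm$ with $c<1/2$, a polynomial budget exists if and only if $\ell=\Omega(m)$.

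We give short, self-contained proofs of both theorems. For one start state, we pair the run with a shortest word that writes the same values, and shorten the pair by one write. An exact count shows that this step preserves the distribution of the pair, and a one-line recursion finishes the proof. This replaces the variance and kernel estimates of the original argument and improves the coefficient to $\min\{2(1+\ell)^2,44m^2\}$. For the worst start distribution, the upper bound follows by undoing a word, and the lower bound from a fixed cycle and one use of Hoeffding's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stateful code is often tested by running random operations and checking laws at the state reached \citep{claessen2002}. For a store of bits, the laws say that reads return what was written and that writes overwrite and commute as they should; for a single variable they are the lens laws \citep{foster2007}. A record with hidden data satisfies them everywhere. A test, however, sees only the states that the code's own writes produce, and it is not clear what a pass there says about the code as a whole.

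\citet{guo2026} answer this question with two main theorems, one for a single start state and one for the worst start distribution. Their proof of the first conditions on the final values and on a continuous stopping time. It uses the Efron--Stein inequality, a pure-birth coupling and an integral-kernel estimate, with separate arguments for the initial values and, through a Stein kernel, for short runs. Their proof of the second uses substochastic kernels for the upper bound, and random loops, noisy loops and martingale inequalities for the lower bound.

We ask how much of this is needed, and we prove both theorems in full without these tools. The main new step is Proposition~\ref{prop:short}, which bounds the distance from one start state by $2(1+\ell)^2$ times the violation rate. Its proof counts pairs of words. The bound does not involve $m$, so after runs of constant mean the number of samples is independent of the number of variables. With the bound for long runs, it removes the logarithm from the original coefficient $m^2[231504+9\log(1+2m)]$ (Theorem~\ref{thm:one}). The result for the worst start distribution keeps its original constants (Theorem~\ref{thm:many}).

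The appendices contain the complete proofs. They cite one outside result, Hoeffding's inequality, and only for the lower bound.

\subsection{Related work}

\paragraph{The original proofs.} The model and both theorems, apart from the improved coefficient, are due to \citet{guo2026}, whose proofs are the only earlier ones we know. We reuse several of their ideas and prove what we need of them. Lemma~\ref{lem:rewrite}(ii) is a form of their argument for strongly good words, and the example for Theorem~\ref{thm:one}(b) is their split corner. For long runs we follow their plan of keeping the heaviest fibers of a word and counting them with a second word. Our change is to derive each step from an undo word, which removes their insertion lemma and their kernels. For the lower bound we take from them the twist between two blocks, the groups, the masked copies and the renaming of hidden data. Our change is to use one fixed cycle and to give up a polynomial factor in the distance, which the theorem can afford.

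\paragraph{Self-testing and stability.} Passing from rare local failures to a nearby exact solution is the pattern of the linearity test \citep{blum1993} and of stability theorems for commuting permutations and unitaries \citep{becker2021,chapman2023}. Those results count failures under a uniform measure that the maps preserve. Writes are not invertible, and here they also determine the measure.

\paragraph{Cones and couplings.} Defining a global solution along a random family of paths from a base point is the cone method \citep{gromov2010,lubotzky2016}, which \citet{dikstein2024} extend to non-abelian coefficients. Our shortest words form such a family. The cone method bounds the failures along its paths by symmetry, but a shortest word can be a very unlikely run, so we need a different argument for this step. That argument carries a conditionally uniform object along a Markov chain, in the spirit of \citet{rogers1981}, and its exchange of two variables resembles a step of the Fisher--Yates shuffle \citep{durstenfeld1964}.

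\section{Interfaces, laws, runs and distances}\label{sec:model}

\paragraph{Interfaces and laws.} An \emph{interface} on a finite set $S$ has \emph{readers} $r_i\colon S\to\{0,1\}$ and \emph{setters} $T_{i,a}\colon S\to S$, for $i\in[m]$ and $a\in\{0,1\}$. The \emph{label} of a state $x$ is $r(x)=(r_1(x),\dots,r_m(x))$, and $\upd{b}{i}{a}$ is the label $b$ with coordinate $i$ set to $a$. The interface is \emph{composable} if $S$ splits into \emph{cubes}, each with exactly one state of every label, such that $T_{i,a}x$ is always the state of label $\upd{r(x)}{i}{a}$ in the cube of $x$. A state $x$ is \emph{lawful} if, for all $i\ne j$ and $a,a'$, it satisfies
\begin{itemize}
\item \emph{success and preservation}: $r(T_{i,a}x)=\upd{r(x)}{i}{a}$;
\item \emph{write-back}: $T_{i,r_i(x)}x=x$;
\item \emph{overwrite}: $T_{i,a}T_{i,a'}x=T_{i,a}x$;
\item \emph{commutation}: $T_{i,a}T_{j,a'}x=T_{j,a'}T_{i,a}x$.
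\end{itemize}
Let $\cN$ be the set of states that are not lawful. It is empty for a composable interface.

\paragraph{Words.} A \emph{word} $W$ is a formal product of $|W|$ setters, applied from right to left. It takes a state $x$ to $Wx$, and it takes a label $b$ to the \emph{predicted label} $W\cdot b$ by coordinate writes. It is \emph{lawful from $x$} if all the states on its path, including $x$ and $Wx$, are lawful. Two words \emph{agree off} a set of variables if they become identical when the writes to these variables are deleted.

\paragraph{Runs and samples.} Let $P$ be the Markov kernel that applies a uniformly random setter. A \emph{run} of mean $\ell\ge0$ starts at a state drawn from a \emph{start distribution} $\nu$ and makes $s$ steps of $P$ with probability $(1-q)q^s$, where $q=\ell/(1+\ell)$. Its last state is a \emph{sample}, with distribution
\begin{equation}\label{eq:mu}
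\mu_\ell=(1-q)\sum\nolimits_{s\ge0}q^s\,\nu P^s .
\end{equation}
A probability measure $\mu$ is \emph{$\lambda$-subinvariant} if $\mu P\le\lambda\mu$ at every state. By~\eqref{eq:mu}, $q\,\mu_\ell P\le\mu_\ell$, so $\mu_\ell$ is $(1+1/\ell)$-subinvariant for $\ell>0$.

\paragraph{Violation rate and distances.} The \emph{violation rate} is $\gamma_\mu=\mu(\cN)$. The \emph{disagreement} with another interface is the maximum, over the $m$ readers and $2m$ setters, of the probability that the two versions differ at $x\sim\mu$. The \emph{distance} $D_\mu$ minimizes the disagreement over composable interfaces on $S$, and is defined when $2^m$ divides $|S|$. The distance $D^\infty_\mu\le D_\mu$ takes the infimum over composable interfaces on finite supersets of $S$. Every upper bound on $D_\mu$ below also holds for $D^\infty_\mu$ on an arbitrary finite $S$. A subscript $\ell$ stands for $\mu_\ell$, and logarithms are natural.

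\paragraph{Testers and budgets.} A \emph{tester} sees states only as opaque handles. It can draw samples, call readers and setters on the states it holds, and compare them for equality. It has \emph{depth at most $d$} if it calls setters only on states that it has reached from a sample by a chain of fewer than $d$ calls. It \emph{certifies} at $\epsilon$ with confidence $1-\delta$ if it accepts each composable interface, and rejects each interface of distance at least $\epsilon$, with probability at least $1-\delta$. A \emph{law check} tests whether a sample is lawful.

Given sequences $\ell_m$, $d_m$ and $\epsilon_m$, there is a \emph{polynomial budget} if the following holds for some $A$ and all large $m$. Some tester of depth at most $d_m$ certifies at $\epsilon_m$ with confidence $2/3$ from samples of $\mu_{\ell_m}$, for all interfaces and start distributions, and its expected number of samples and setter calls on each composable interface is at most $m^A$. Readings, comparisons and the writes inside the runs are not counted.

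\section{One start state}\label{sec:one}

\begin{theorem}[One start state]\label{thm:one}
Let $m\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Let $\nu$ be the point mass at a state $o$, let $\ell>0$, and put $K=\min\{2(1+\ell)^2,44m^2\}$. Every interface has $D_\ell\le\min\{1,K\gamma_\ell\}$. Hence, for $0<\epsilon,\delta<1$, law checks at $\lceil K\log(1/\delta)/\epsilon\rceil$ samples certify at $\epsilon$ with confidence $1-\delta$.
\item For each $k\ge1$, some interface with $2^m\mid|S|$ and some point mass $\nu$ have $\gamma_{\nu P^k}=0$ and $D^\infty_{\nu P^k}=D_{\nu P^k}=1/2$.
\end{enumerate}
\end{theorem}

\paragraph{Why part (b) holds.} Split one vertex of a cube into two twins, and let two sampled states lead to different twins. Neither sample sees both twins within two writes, but a composable interface would have to identify them (Appendix~\ref{app:fixed}).

\paragraph{Why part (a) holds.} Take $r(o)=0$, and pair the word $W$ of the run with a word $V$ that writes the ones of its predicted label in random order. The proof has three steps (Appendix~\ref{app:short}).
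\begin{itemize}
\item \emph{It suffices that $V$ is lawful and ends where $W$ does.} Fix the order of the variables. The words $V$ of neighboring labels then differ in one write, so their ends fit together as in a cube.
\item \emph{A pair can be shortened.} If the last write of $W$ leaves the label unchanged, delete it. If it clears a variable, delete it and let $V$ set that variable at its end. If it sets a variable, exchange the names of two variables in $W$ so that both words end alike, and delete both last writes. For example,
\[
(T_{2,1}T_{3,0}T_{1,1}T_{3,1},\ T_{1,1}T_{2,1})\to(T_{3,0}T_{2,1}T_{3,1},\ T_{2,1})\to(T_{2,1}T_{3,1},\ T_{3,1}T_{2,1})\to(T_{2,1},\ T_{2,1}).
\]
\item \emph{Shortening preserves the distribution.} The shorter pair is again a run with a random shortest word, and the step can go wrong only if one of two runs meets $\cN$. So the failure probability $\eta$ satisfies $\eta\le q\eta+2(1+\ell)\gamma_\ell$.
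\end{itemize}
This gives the coefficient $2(1+\ell)^2$. For $\ell\ge2m$, the next theorem gives $44m^2$.

\section{Many start states}\label{sec:many}

\begin{theorem}[Worst start distribution]\label{thm:many}
Fix $0<\beta\le1$ and $0<c<1/2$. Take $\epsilon_m=m^{-\beta}$ and $2\le d_m\le cm$. With either distance, $\ell_m=\Omega(m)$ is necessary and sufficient for a polynomial budget.
\begin{enumerate}[label=(\alph*)]
\item \emph{Necessity.} Let $\ell_m=o(m)$. For all large $m$ there are a composable interface and a start distribution on which any tester of depth at most $d_m$ that certifies at $\epsilon_m$ with confidence $2/3$, for all interfaces and start distributions, uses $m^{\omega(1)}$ samples and setter calls in expectation. This remains true if the tester is told the lengths of the runs.
\item \emph{Sufficiency.} For $m\ge2$ and $\alpha>0$, put $K_\alpha=4\alpha(2\eu)^{2/\alpha}m^{1+2/\alpha}$. Every $(1+1/(\alpha m))$-subinvariant $\mu$ has $D_\mu\le K_\alpha\gamma_\mu$. Hence, for $\ell\ge\alpha m$ and $0<\epsilon,\delta<1$, law checks at $\lceil K_\alpha\log(1/\delta)/\epsilon\rceil$ samples of $\mu_\ell$ certify at $\epsilon$ with confidence $1-\delta$. Each check has depth $2$ and makes at most $2m^2+2m$ setter calls.
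\end{enumerate}
\end{theorem}

\paragraph{Why the necessity holds.} Let two blocks of $J$ variables go through a cycle that fills both with ones and then clears both, and let the cycle toggle a hidden bit. No composable interface does this, so many such cycles force a distance of order at least $J^{-3}$. At every point of the cycle one block is constant, and a tester notices nothing unless it changes the majority of that block. When the variables are randomly renamed, short runs and $cm$ flips almost never do so (Appendix~\ref{app:twist}).

\paragraph{Why long runs suffice.} A lawful word can be undone by restoring the old values in reverse order. If the word writes every variable, undoing it toward different labels traces out part of a cube. Undoing also shows that a lawful word is injective on the states of one label, and this bounds the number of cubes needed. The whole argument uses the laws along one random word of length about $2m\log m$ (Appendix~\ref{app:long}).

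\section{Discussion}

\paragraph{Scope.} Theorems~\ref{thm:one} and~\ref{thm:many} contain all assertions of the first two theorems of \citet{guo2026}. We do not reprove their further results on the audit, on budgets that count only samples, or on thresholds as large as $(\log m)^{-C}$. The last of these needs a sharper distance bound than Lemma~\ref{lem:distance}.

\paragraph{Open problems.} \citet{guo2026} ask for the true order of the coefficient from one start state. Theorem~\ref{thm:one} bounds it by $O(\min\{1+\ell,m\}^2)$. We do not know whether the exponent $2$ can be lowered.

\begin{thebibliography}{99}\small

\bibitem[Becker and Mosheiff(2021)]{becker2021}
O.~Becker and J.~Mosheiff. Abelian groups are polynomially stable. \emph{Int. Math. Res. Not.}, 2021. arXiv:1811.00578.

\bibitem[Blum et~al.(1993)]{blum1993}
M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

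\bibitem[Chapman et~al.(2023)]{chapman2023}
M.~Chapman, T.~Vidick and H.~Yuen. Efficiently stable presentations from error-correcting codes. arXiv:2311.04681, 2023.

\bibitem[Claessen and Hughes(2002)]{claessen2002}
K.~Claessen and J.~Hughes. Testing monadic code with QuickCheck. In \emph{Haskell Workshop}, 2002.

\bibitem[Dikstein and Dinur(2024)]{dikstein2024}
Y.~Dikstein and I.~Dinur. Swap cosystolic expansion. In \emph{STOC}, 2024. arXiv:2312.15325.

\bibitem[Durstenfeld(1964)]{durstenfeld1964}
R.~Durstenfeld. Algorithm 235: Random permutation. \emph{Comm. ACM}, 7:420, 1964.

\bibitem[Foster et~al.(2007)]{foster2007}
J.~N. Foster, M.~B. Greenwald, J.~T. Moore, B.~C. Pierce and A.~Schmitt. Combinators for bidirectional tree transformations. \emph{ACM Trans. Program. Lang. Syst.}, 29(3), 2007.

\bibitem[Gromov(2010)]{gromov2010}
M.~Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.

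\bibitem[Guo et~al.(2026)]{guo2026}
J.~Guo, X.~Ren, J.~Yang, Y.~Sun and H.~Yang. How far must a test explore? Certifying composable read--write interfaces from their own random edits. arXiv:2611.11899, 2026.

\bibitem[Hoeffding(1963)]{hoeffding1963}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[Lubotzky et~al.(2016)]{lubotzky2016}
A.~Lubotzky, R.~Meshulam and S.~Mozes. Expansion of building-like complexes. \emph{Groups Geom. Dyn.}, 10:155--175, 2016.

\bibitem[Rogers and Pitman(1981)]{rogers1981}
L.~C.~G. Rogers and J.~W. Pitman. Markov functions. \emph{Ann. Probab.}, 9:573--582, 1981.

\end{thebibliography}

\appendix

\section{Preliminaries}\label{app:prelim}

\begin{lemma}[Rewriting]\label{lem:rewrite}
Let $W$ be lawful from $x$, let $b=r(x)$, and let $V$ be a word.
\begin{enumerate}[label=(\roman*)]
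\item $r(Wx)=W\cdot b$.
\item If $V$ and $W$ agree off $\{j\}$, then $Vx=T_{j,a}Wx$ with $a=(V\cdot b)_j$. If also $V\cdot b=W\cdot b$, then $Vx=Wx$.
\item If $V$ and $W$ agree off $\{i,j\}$, $V\cdot b=W\cdot b$ and $V$ is lawful from $x$, then $Vx=Wx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is success and preservation along the path.

For (ii), run the two words side by side, making their common writes together and their writes to $j$ one at a time. Let $y$ be the current state of $W$, which is lawful, and let $y'$ be that of $V$. Let $e$ be the last value that $V$ has written to $j$, initially $b_j$. Then $y'=T_{j,e}y$ throughout. This holds at the start by write-back. A common write keeps it by commutation at $y$, and a write to $j$ in either word keeps it by overwrite at $y$. At the end it reads $Vx=T_{j,a}Wx$. If $V\cdot b=W\cdot b$, then $a=r_j(Wx)$ by (i), and write-back gives $Vx=Wx$.

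For (iii), we may assume $i\ne j$. Form a word $U$ from the common writes by putting into each gap the writes to $i$ that $W$ makes there and the writes to $j$ that $V$ makes there. Then $U$ agrees with $W$ off $\{j\}$, agrees with $V$ off $\{i\}$, and predicts the same label. By (ii), $Wx=Ux=Vx$.
\end{proof}

For the upper bounds we may assume $|S|=M2^m$ with $M$ an integer. Otherwise add states of mass zero that every setter fixes. This changes neither the runs, the violation rate nor subinvariance, and the distance $D$ of the new interface bounds $D^\infty$ of the old one.

A \emph{patch} is a set of states with distinct labels. A state $x$ of a patch is \emph{interior} if it is lawful and the patch contains every $T_{i,a}x$.

\begin{lemma}[Completion]\label{lem:complete}
Given at most $M$ disjoint patches, $D_\mu$ is at most the probability that $x\sim\mu$ is interior to none of them.
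\end{lemma}

\begin{proof}
Take $M$ empty cubes. Put each patch into its own cube, with every state at its label, and fill the vacant places with the remaining states of $S$. At an interior state $x$, this composable interface has the original readings. It also has the original setters, since $T_{i,a}x$ lies in the same patch and has label $\upd{r(x)}{i}{a}$.
\end{proof}

\paragraph{Law checks at samples.} To check $x$, call all $2m$ setters on it. If write-back holds, at most $m$ outputs differ from $x$, and calling all setters on these decides whether $x$ is lawful. This takes depth $2$ and at most $2m^2+2m$ calls. A composable interface always passes. If a distance is at least $\epsilon$ and at most $K\gamma_\mu$, then $n\ge K\log(1/\delta)/\epsilon$ samples all pass with probability at most $\eu^{-n\epsilon/K}\le\delta$. So the claims about law checks follow from the bounds on the distance.

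\section{Proof of the sufficiency in Theorem~\ref{thm:many}}\label{app:long}

Put $\lambda=1+1/(\alpha m)$ and $t=\lceil m\log(2m)\rceil$, and let $\mu$ be $\lambda$-subinvariant. This includes $\mu_\ell$ for $\ell\ge\alpha m$. Call a word of length $t$ \emph{covering} if it writes every variable. A covering word $W$ predicts the same label $b^W$ from every label.

\begin{proof}[Proof of Theorem~\ref{thm:many}(b)]
\emph{Undoing a word.} Fix a covering word $W=T_{i_t,a_t}\cdots T_{i_1,a_1}$. For a label $b$, let $c_s$ be the value that write $s$ replaces when $W$ acts on $b$, and put $U_b=T_{i_1,c_1}\cdots T_{i_t,c_t}$. At the first write to a variable $j$ we have $c_s=b_j$, and the other $c_s$ do not depend on $b$. So $U_b$ predicts $b$ from every label, and it agrees with $U_{\upd{b}{j}{a}}$ off $\{j\}$. Suppose that $W$ is lawful from $x$, with path $x_0,\dots,x_t$, and take $b=r(x)$. Then $c_s=r_{i_s}(x_{s-1})$, so overwrite and write-back give $T_{i_s,c_s}x_s=x_{s-1}$. Hence
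\begin{equation}\label{eq:undo}
U_{r(x)}\text{ is lawful from }Wx,\qquad U_{r(x)}Wx=x .
\end{equation}

\emph{The patches.} For the states $z$ of label $b^W$, the sets $C_z=\{y:Wy=z,\ U_{r(y)}z=y\}$ are disjoint patches. Let $W$ be lawful from $x$, and let $z=Wx$. Then $x\in C_z$ by~\eqref{eq:undo}. A neighbor $y=T_{j,a}x$ has label $\upd{r(x)}{j}{a}$. Lemma~\ref{lem:rewrite}(ii), applied to $W$ and $WT_{j,a}$ from $x$, gives $Wy=z$. Applied to $U_{r(x)}$ and $U_{r(y)}$ from $z$, it gives $U_{r(y)}z=T_{j,a}x=y$. So $x$ is interior to $C_z$, and the interior of $C_z$ has mass at least
\[
w_z=\mu\{x:W\text{ is lawful from }x\text{ and }Wx=z\}.
\]

\emph{Keeping $M$ patches.} Let $W'$ be a uniformly random covering word, and let $\kappa_z$ be the probability that it is lawful from $z$. By~\eqref{eq:undo} for $W'$, each $W'$ is injective on the states of label $b^W$ from which it is lawful, and it takes them to states of label $b^{W'}$. This label is uniform, so
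\[
\sum\nolimits_z\kappa_z\le\E\,|r^{-1}(b^{W'})|=M .
\]
Let $\theta$ be the $M$-th largest $w_z$, or $0$ if there are fewer than $M$ patches. Then $\sum_zw_z\kappa_z\le\sum_z(w_z-\theta)_++M\theta$, which is the total weight of the at most $M$ heaviest patches. Lemma~\ref{lem:complete} gives
\[
D_\mu\le1-\sum\nolimits_zw_z\kappa_z=\Pr\nolimits_{x\sim\mu,\,W'}\{W'W\text{ is not lawful from }x\}.
\]

\emph{Averaging.} Average this over covering words $W$. A uniform word of length $t$ is covering with probability at least $1-m\eu^{-t/m}\ge1/2$. So dropping the condition on both words costs a factor of at most $4$, and
\[
D_\mu\le4\sum\nolimits_{s=0}^{2t}\mu P^s(\cN)\le4\gamma_\mu\sum\nolimits_{s=0}^{2t}\lambda^s\le4\alpha m\,\lambda^{2t+1}\gamma_\mu .
\]
As $2t+1\le2m\log(2m)+3\le2m\log(2\eu m)$, we have $\lambda^{2t+1}\le(2\eu m)^{2/\alpha}$. Thus $D_\mu\le K_\alpha\gamma_\mu$.
\end{proof}

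\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

\subsection{Shortening a pair of words}\label{app:short}

\begin{proposition}[One start state, any mean]\label{prop:short}
If $\nu$ is the point mass at $o$ and $\ell>0$, then $D_\ell\le2(1+\ell)^2\gamma_\ell$.
\end{proposition}

\begin{proof}
Renaming the two values of some variables, we may assume $r(o)=0$. In this proof a label is identified with its set of ones, the label of a word is the one it predicts from $0$, and lawful words are lawful from $o$. A \emph{direct word} for $b$ writes $1$ once to each variable of $b$, in some order, and makes no other write.

Let $W$ be the word of a run, let $b$ be its label, and let $V$ be a uniformly random direct word for $b$. The pair $(W,V)$ has probability
\begin{equation}\label{eq:pair}
p(W,V)=(1-q)\Big(\frac q{2m}\Big)^{|W|}\frac1{|b|!}\,.
\end{equation}
Call it \emph{good} if $V$ is lawful and $Vo=Wo$, and let $\eta$ be the probability that it is not good.

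\emph{Step 1: $D_\ell\le\eta$.} Draw a uniform order of all the variables, independently of $W$, and for each label $u$ let $V_u$ be the direct word for $u$ in this order. Then $(W,V_b)$ has distribution $p$. So we can fix an order for which $(W,V_b)$ is good with probability at least $1-\eta$. The set $C=\{y:y=V_{r(y)}o\}$ is a patch. If $(W,V_b)$ is good, the sample $x=Wo=V_bo$ is lawful and has label $b$, so it lies in $C$. The word $V_{\upd{b}{j}{a}}$ agrees with $V_b$ off $\{j\}$, so it ends at $T_{j,a}x$ by Lemma~\ref{lem:rewrite}(ii). This state has label $\upd{b}{j}{a}$ and therefore lies in $C$. Hence $x$ is interior, and Lemma~\ref{lem:complete} applies.

\emph{Step 2: shortening.} For $W=T_{i,a}W_0$ we define a shorter pair $\sigma(W,V)$ and a word $W^*$, with $W^*=W$ unless stated otherwise. In each case we check that
\begin{equation}\label{eq:lift}
\text{if $\sigma(W,V)$ is good and $W$ and $W^*$ are lawful, then $(W,V)$ is good.}
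\end{equation}
\begin{itemize}
\item \emph{Idle: the last write does not change the label.} Put $\sigma(W,V)=(W_0,V)$. Write-back gives $Wo=W_0o=Vo$.
\item \emph{Down: it changes variable $i$ from $1$ to $0$.} Put $\sigma(W,V)=(W_0,T_{i,1}V)$. As $T_{i,1}V$ is lawful, so is $V$. As $r_i(Vo)=0$, overwrite and write-back give $Wo=T_{i,0}T_{i,1}Vo=Vo$.
\item \emph{Up: it changes variable $i$ from $0$ to $1$.} Write $V=T_{j,1}V_0$, and let $W^*$ be $W$ with the names $i$ and $j$ exchanged throughout. As $i,j\in b$, the label of $W^*$ is again $b$, and $W^*=T_{j,1}W_0^*$ where $W_0^*$ has label $b\setminus\{j\}$. Put $\sigma(W,V)=(W_0^*,V_0)$. Then $V_0$ is lawful and $Vo=W^*o$ is a lawful state, so $V$ is lawful. Lemma~\ref{lem:rewrite}(iii) gives $W^*o=Wo$.
\end{itemize}

\emph{Step 3: counting.} Fix a pair $(W',V')$ whose label $b'$ has $n$ ones. We count its preimages under $\sigma$, and read their probabilities from~\eqref{eq:pair} in units of $(q/2m)\,p(W',V')$.
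\begin{itemize}
\item There are $m$ idle preimages, one for each $i$, of weight $1$ each.
\item If $n\ge1$, there is one down preimage, in which $i$ is the last variable of $V'$. Its weight is $n$.
\item There are $(m-n)(n+1)$ up preimages, one for each $j\notin b'$ and $i\in b'\cup\{j\}$. Each has weight $1/(n+1)$.
\end{itemize}
The weights sum to $m+n+(m-n)=2m$. So the preimages have total probability $q\,p(W',V')$. In particular, the probability that $W$ is nonempty and $\sigma(W,V)$ is not good equals $q\eta$.

\emph{Step 4: the recursion.} A run makes at least $s$ writes with probability $q^s$. So by~\eqref{eq:mu}, the probability that $W$ is not lawful is at most $\sum_sq^s\nu P^s(\cN)=(1+\ell)\gamma_\ell$. The word $W^*$ has the same distribution as $W$, because exchanging $i$ and $j$ in both words is an involution of the up pairs that preserves $p$. The pair of empty words is good whenever $W$ is lawful. Hence~\eqref{eq:lift} gives
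\[
\eta\le q\eta+2(1+\ell)\gamma_\ell ,
\]
and $1-q=1/(1+\ell)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Proposition~\ref{prop:short} gives the coefficient $2(1+\ell)^2$, which is below $44m^2$ for $\ell\le2m$. For $\ell\ge2m$, Theorem~\ref{thm:many}(b) with $\alpha=2$ gives the coefficient $16\eu m^2<44m^2$. Every distance is at most $1$.
\end{proof}

\subsection{Runs of fixed length}\label{app:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
Start from the cube $\{0,1\}^m$, and let $x$, $v$ and $w$ be its states $00$, $01$ and $11$, padded with zeros. Add a twin $v'$ with the label of $v$. The setters that fix $v$ also fix $v'$, and the others act on $v'$ as on $v$. Redirect $T_{1,0}w$ from $v$ to $v'$. All setters still update labels correctly. At most two writes never lead from $x$ to $v'$ or from $w$ to $v$. So the states within two writes of $x$ are determined by their labels, and likewise for $w$. Hence $x$ and $w$ are lawful.

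Add states $o_1,\dots,o_k$ with arbitrary labels. Every setter takes $o_s$ to $o_{s+1}$ for $s<k$, and $T_{i,0}o_k=x$ and $T_{i,1}o_k=w$ for all $i$. Pad $S$ so that $2^m$ divides $|S|$, and start at $o_1$. Then $\nu P^k$ is uniform on $\{x,w\}$, and its violation rate is $0$.

The state $x$ is interior to the patch $\{0,1\}^m$, so the distance is at most $1/2$. A composable interface with smaller disagreement, even on a larger set, would keep all readers and setters at $x$ and $w$. As $T_{1,1}x=T_{2,0}w$, it would put $x$ and $w$ in one cube. Then $v=T_{2,1}x$ and $v'=T_{1,0}w$ would be two states of this cube with the same label, which is impossible.
\end{proof}

\section{Proof of the necessity in Theorem~\ref{thm:many}}\label{app:twist}

Throughout, $m$ is large, $\ell=\ell_m=o(m)$ and $J=\lfloor m^{\beta/4}\rfloor$.

\subsection{The instances}

Fix $G=\lfloor m/(2J)\rfloor\ge m/(4J)$ disjoint \emph{groups} of variables, each made of two \emph{blocks} of size $J$. For $u\in\{0,1\}^m$, let $f_g(u)$ and $h_g(u)$ indicate that $u$ has more than $J/2$ ones in the first and in the second block of group $g$, respectively. Consider the states $(u,z)$, where $z$ is a hidden bit. In the \emph{plain} interface a write changes only $u$. In the \emph{twisted} interface, a write that turns $u$ into $u'$ also adds to $z$ the bit
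\begin{equation}\label{eq:twist}
\sum\nolimits_g\big(f_g(u')-f_g(u)\big)\,h_g(u)\pmod 2 .
\end{equation}

Let the word $Q_g$ write $1$ to the variables of group $g$ one by one, beginning with the first block, and then write $0$ to them in the same order. Starting from zeros, the group passes through $4J$ different \emph{positions} and returns to zeros, as in a Johnson counter. In every position, at least one of its blocks is constant. Along the way $f_g$ rises once, while $h_g=0$, and falls once, while $h_g=1$. So in the twisted interface this cycle toggles $z$.

Let $I^+$ and $I^-$ be disjoint unions of copies of the plain and of the twisted interface. There is one copy for each serial number $n\in[2^m]$, permutation $\pi$ of $[m]$ and mask $e\in\{0,1\}^m$. In this copy, $r_i$ returns $u_{\pi(i)}\oplus e_i$, and $T_{i,a}$ writes $a\oplus e_i$ to $u_{\pi(i)}$. We call $u$ the \emph{inner label}. The interface $I^+$ is composable.

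The start distribution makes the following choices independently and uniformly: a copy, a position for each group, and $z$. Variables outside the groups start at $0$. A uniform setter makes a uniform write to the inner label, whatever the copy. So the \emph{inner run} $\rho$, which consists of the initial inner label $u^0$ and the writes that turn it into the final one $u^1$, is independent of the copy. The final hidden bit is the initial one plus a function of $\rho$, so it is fair and independent of $\rho$ and the copy.

\subsection{The distance}

\begin{lemma}[Distance]\label{lem:distance}
$D^\infty_\ell(I^-)\ge1/(192J^3)$.
\end{lemma}

\begin{proof}
Take a composable interface with disagreement $R$, and fix a group $g$. The inner run makes no write to this group with probability
\[
\sum\nolimits_s(1-q)q^s(1-2J/m)^s=\frac1{1+2J\ell/m}\ge\frac1{3J}\,.
\]
Condition on this event, on the copy, and on $u^1$ outside the group. The sample is then uniform on $8J$ states, one for each position and hidden bit. These are the arguments of the $8J$ calls of $Q_gQ_g$ from one of them, a state $x$ with $Q_gQ_gx=x\ne Q_gx$. In a composable interface, applying a word twice is the same as applying it once, so one of these calls must differ there.

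Thus, with probability at least $1/(24J^2)$, some setter that writes to group $g$ in the copy of the sample differs at the sample. The groups are disjoint, and the expected number of setters that differ is at most $2mR$. So $2mR\ge G/(24J^2)\ge m/(96J^3)$.
\end{proof}

\subsection{The transcripts}

Call $Y\subseteq[m]$ \emph{revealing} for $\rho$ if $u^1\oplus\one_Y$ differs from $u^0$ in at least half of the coordinates of some block. Let $p_y(\rho)$ be the fraction of the sets of size $y$ that are revealing, and put $\zeta=\E\sum_{0\le y\le cm}p_y(\rho)$.

\begin{lemma}[Revealing sets are rare]\label{lem:rare}
$\zeta=m^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Fix $y\le cm$, and put each coordinate into $Y$ independently with probability $y/m$. The most likely size of $Y$ is $y$, so $\E p_y(\rho)\le(m+1)\Pr\{Y\text{ is revealing}\}$.

Generate the writes of the run by a Poisson process of rate $1$, stopped at an independent exponential time $\tau$ of mean $\ell$. By memorylessness their number has the right geometric distribution. Let $\xi_i=1$ if $u^1\oplus\one_Y$ equals $u^0$ at $i$, and $\xi_i=-1$ otherwise. Given $\tau$, each variable is independently unwritten with probability $\eu^{-\tau/m}$, and otherwise ends at a fair bit. So the $\xi_i$ are independent given $\tau$, with mean $\eu^{-\tau/m}(1-2y/m)$. This mean is at least $\theta=(1-2c)J^{-1/4}$ unless $\tau>(m/4)\log J$, which has probability $J^{-m/(4\ell)}$, or $0$ if $\ell=0$.

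By the inequality of \citet{hoeffding1963}, a sum of $J$ independent signs, each of mean at least $\theta>0$, is nonpositive with probability at most $\eu^{-J\theta^2/2}$. Summing over the blocks and over $y$,
\[
\zeta\le(m+1)^2\Big(J^{-m/(4\ell)}+m\,\eu^{-(1-2c)^2\sqrt J/2}\Big).
\]
This is $m^{-\omega(1)}$, as $J=\lfloor m^{\beta/4}\rfloor$ and $\ell=o(m)$.
\end{proof}

\begin{lemma}[Transcripts]\label{lem:transcripts}
Let a tester of depth at most $cm$ be told the run lengths, and stop it before it exceeds $t$ samples and setter calls. Its executions on $I^+$ and $I^-$ can be coupled to receive the same answers except with probability $t^2(2^{-m}+\zeta)$.
\end{lemma}

\begin{proof}
Draw $t$ samples in advance, and use the same copies, inner runs and coins of the tester in both executions. Two serial numbers coincide with probability at most $t^22^{-m}$. Condition on their being distinct, which is independent of all other choices.

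\emph{On $I^+$, revealing sets are unlikely.} A held state is specified by the sample it comes from and the set $Y$ of coordinates where their labels differ. The depth gives $|Y|\le cm$. Condition on the coins, the inner runs and the labels of the samples. This fixes all answers, and so all sets $Y$. Because of the mask, the label of a sample is uniform for every $\pi$ and $\rho$, so the permutations are still uniform. The held state has inner label $u^1\oplus\one_{\pi(Y)}$, and $\pi(Y)$ is revealing with conditional probability $p_{|Y|}(\rho)$. There are at most $t$ held states and $t$ samples. So, after averaging, some held state has a revealing $\pi(Y)$ with probability at most $t^2\zeta$.

\emph{Otherwise $I^-$ gives the same answers.} Consider the inner labels held in the copy of one sample. In each group $g$, one block is constant in $u^0$, and it has the same majority at all these labels. So either $f_g$ is constant on them, or $h_g$ equals $h_g(u^0)$ on them. In both cases, for a write between two of these labels, we may replace $h_g(u)$ by $h_g(u^0)$ in~\eqref{eq:twist}. The write then adds $\Phi(u')-\Phi(u)$ to $z$, where $\Phi(u)=\sum_gf_g(u)h_g(u^0)$. Thus, as long as the tester repeats its calls on $I^-$, the bit $z-\Phi(u)$ is the same at all states it holds in this copy. Two held states are therefore equal exactly when they have the same sample and the same label, as on $I^+$. By induction over the operations, all answers agree.
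\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:distance}, both distances of $I^-$ are at least $m^{-3\beta/4}/192\ge\epsilon_m$ for large $m$. Fix $A$, and suppose that a tester as in~(a) uses at most $m^A$ samples and setter calls in expectation on $I^+$. Put $t=6\lceil m^A\rceil$. By Markov's inequality, it accepts $I^+$ within $t$ of these operations with probability at least $2/3-1/6=1/2$. By Lemmas~\ref{lem:rare} and~\ref{lem:transcripts}, it accepts $I^-$ with probability at least $1/2-o(1)$. This exceeds $1/3$ for large $m$, a contradiction that proves~(a).

The argument applies along any subsequence with $\ell_m/m\to0$, so a polynomial budget requires $\ell_m=\Omega(m)$. Conversely, if $\ell_m\ge\alpha m$ for all large $m$, part~(b) with $\delta=1/3$ provides one.
\end{proof}

\end{document}
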